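# Centauric 1-Jettiness beyond the Rigid Shift: Power Corrections from the Peak to the Far Tail

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading hadronization correction to Centauric 1-jettiness in Deep Inelastic Scattering (DIS) is known to be a shift by $4\Omega_1/(QR)$, valid for $\Lambda_{\rm QCD}/(QR)\ll\tau\ll1$. We extend this result past both ends of that interval.

At small $\tau$, peak included, we derive from factorization an identity among four hadron-level distributions at different $Q$ and $R$. The soft, beam and jet functions cancel from it. With them go $\Omega_1$, all higher moments of the shape function, soft hadron-mass effects and the parton distributions. What remains is a ratio of quark form factors known through four loops. A second relation, between two distributions with equal $Q/R$, is governed by the threshold evolution kernel of inclusive DIS.

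At finite $\tau$ we use the dipole approach to linear power corrections. For the minimizing jet axis we obtain the shift of an arbitrary parton configuration in closed form, with no expansion in $R$ or $\tau$. This fixes the $\mathcal O(\alpha_s\Omega_1/Q)$ correction throughout the 2+1-jet region with no new parameter. Its small-$\tau$ limit reproduces the known anomalous dimension of $\Omega_1$.

## 1 Introduction

Event shapes are sensitive probes of the strong coupling, but their precision is limited by hadronization. In the tail of a distribution the leading effect is a shift set by one parameter, $\Omega_1$ [2–4]. This description fails on both sides of the tail. In the peak an entire shape function is needed, and in the multi-jet region the shift depends on the event. Both problems feature in the current debate on $\alpha_s$ determinations [5].

In DIS these questions can be studied with 1-jettiness [6, 7]. Dotson, Ee, Lee, Makris and Terry [1] recently introduced *Centauric 1-jettiness*, whose jet region is that of the Centauro algorithm [8] with radius $R$. Their central result is

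$$
\Delta\tau=\frac{4\Omega_1}{QR},\qquad \frac{\Lambda_{\rm QCD}}{QR}\ll\tau\ll1, \tag{1.1}
$$

with no expansion in $R$. (We absorb their gap parameter into $\Omega_1$.) They propose varying $R$ to separate $\Omega_1$ from $\alpha_s$ in a fit. They describe the peak with a model and leave multi-jet power corrections open.

Boughezal et al. [9] have since described several DIS 1-jettiness observables with one shape function and calculable kinematic factors. That treatment reaches the peak, but it is confined to small $\tau$, and the shape function must still be parametrized. For $e^+e^-$ collisions, Caola et al. [10, 11] computed linear power corrections in the three-jet region, and their results have been used in fits [12]. The anomalous dimension of the linear correction was found in Refs. [13–16]. To our knowledge there is no multi-jet result for DIS 1-jettiness.

In this work we remove each restriction in Eq. (1.1) in turn.

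1. **All orders in $\Lambda_{\rm QCD}/(QR\tau)$.** Equations (3.4) and (3.10) relate measured distributions with no soft parameter and no parton distribution function (PDF). They follow from leading-power factorization and use no hadronization model.
2. **All orders in $\tau$.** Equations (4.5) and (5.4) give the linear power correction in multi-jet events, with its full dependence on $R$. They are derived within the dipole approach of Refs. [10, 11], whose assumptions we state in Sec. 4.1.

Several ingredients are borrowed. The $Q$-independence of the shape function goes back to Ref. [3], and the boost argument for its $R$-independence to Refs. [1, 7]. Ratios that cancel non-perturbative factors in conjugate space have been used to extract the Collins–Soper kernel [17]. The perturbative kernels we meet are known from threshold resummation [18], and the elliptic integrals of Sec. 4 also arise for $e^+e^-$ thrust [11].

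Section 2 rewrites the observable in convenient variables. Section 3 derives the hadron-level identities. Section 4 computes the shift of a multi-parton event, and Sec. 5 turns it into a prediction for the spectrum. We conclude in Sec. 6. The appendices contain the integrals and the extra terms that arise for the clustering-based axis of Ref. [1].

## 2 Centauric 1-Jettiness

We first fix the kinematics, then express the observable through a single spacelike vector, and finally evaluate it for two partons.

### 2.1 Kinematics

Let $x$, $y$ and $Q^2$ be the usual DIS invariants, and let $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$. In the Breit frame the proton and photon momenta are $P=Q\bar n/(2x)$ and $q=Q(n-\bar n)/2$. For the final-state momenta $p_i$ we define

$$
v_i=\frac{\bar n\cdot p_i}{Q},\qquad u_i=\frac{p_{i\perp}}{\bar n\cdot p_i}\in\mathbb R^2,\qquad \rho=\frac R2 . \tag{2.1}
$$

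Momentum conservation gives $\sum_iv_i=1$ and $\sum_iv_iu_i=0$. For massless particles,

$$
2p_i\cdot p_j=Q^2v_iv_j\,|u_i-u_j|^2 . \tag{2.2}
$$

The beam sits at $u=\infty$. The Centauro angular distance is $|u_i-u_j|^2/\rho^2$.

### 2.2 Definition of the Observable

Let $\hat n_J$ be the lightlike vector along a jet axis at position $u_J$, normalized by $\bar n\cdot\hat n_J=2$. With the weights called Choice I in Ref. [1], the observable is

$$
\tau_{\rm I}(u_J)=\frac1Q\sum_i\min\Big\{\bar n\cdot p_i,\ \frac{\hat n_J\cdot p_i}{\rho^2}\Big\}
=1-\frac1Q\sum_i(\xi\cdot p_i)_+ , \tag{2.3}
$$

where $(X)_+=\max(X,0)$ and

$$
\xi=\bar n-\frac{\hat n_J}{\rho^2},\qquad \sqrt{-\xi^2}=\frac4R . \tag{2.4}
$$

For a massless particle $\xi\cdot p_i=Qv_i(1-|u_i-u_J|^2/\rho^2)$, so the jet region is a disc of radius $\rho$.

Reference [1] takes $u_J$ to be the Centauro jet direction with the smallest $\tau_{\rm I}$. It then measures with the Choice II weights, which gives $\tau_1^C=\tau_{\rm I}(u_J)/(1+u_J^2)$. One can instead minimize over all directions, as in XCone [19]:

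$$
\tau=\min_{u_J}\tau_{\rm I}(u_J)=\min_{J}\Big[1-v_J+\frac{M_J^2}{v_J\rho^2Q^2}\Big]. \tag{2.5}
$$

Here $J$ runs over subsets of the particles, with total fraction $v_J$ and invariant mass $M_J$. The second form follows by fixing the subset first, since the best axis is then its $v$-weighted centroid. This is the known equivalence between axis minimization and jet-function maximization [20].

The two observables agree at leading power for small $\tau$ [1, 7], so Sec. 3 applies to both. Sections 4 and 5 use Eq. (2.5), which is continuous in the momenta. Appendix C treats $\tau_1^C$.

### 2.3 Two-Parton Final States

Let the incoming parton carry the momentum fraction $x/z$. Write $v_1=1-v$, $v_2=v$ and $w=(1-z)/z$. The pair has squared mass $wQ^2$, so

$$
d^2\equiv|u_1-u_2|^2=\frac{w}{v(1-v)},\qquad |u_1|=vd,\qquad |u_2|=(1-v)d . \tag{2.6}
$$

The subsets $\{1\}$, $\{2\}$ and $\{1,2\}$ in Eq. (2.5) give

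$$
\tau=\min\{\,v,\ 1-v,\ w/\rho^2\,\}. \tag{2.7}
$$

We call the corresponding parts of phase space regions I, II and III. Their axes are $u_J=u_1$, $u_2$ and $0$.

## 3 Factorization and the Radius Dependence at Hadron Level

In this section $\tau\ll1$, and no hierarchy between $QR\tau$ and $\Lambda_{\rm QCD}$ is assumed. Section 3.1 recalls the factorization theorem. Sections 3.2 and 3.3 derive the two identities.

### 3.1 Factorized Cross Section

For photon exchange, massless quarks and fixed $x$ and $R$, the leading-power cross section is [1, 7]

$$
\begin{aligned}
\frac{d\sigma}{dx\,dQ^2\,d\tau}=\sigma_0\,H(Q,\mu)\int& dt_J\,dt_B\,dk_S\;
\delta\Big(\tau-\frac{t_J}{Q^2\rho^2}-\frac{t_B}{Q^2}-\frac{k_S}{Q\rho}\Big)\\
&\times J(t_J,\mu)\,B(t_B,x,\mu)\,S(k_S,\mu).
\end{aligned} \tag{3.1}
$$

Here $\sigma_0=2\pi\alpha_{\rm EM}^2[1+(1-y)^2]/Q^4$, the hard function $H$ is the squared $\overline{\rm MS}$ quark form factor, and $B=\sum_qe_q^2(B_q+B_{\bar q})$. Flavour-singlet terms in the form factor begin at three loops and are treated at the end of Sec. 3.3.

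We regard $J$, $B$ and $S$ as full operator matrix elements. We neither expand them in $\alpha_s$ nor split off a shape function.

None of them depends on $Q$ or $R$. For $J$ and $B$ this holds by definition. The soft function measures $\sum_i\min\{\rho\,\bar n\cdot p_i,\ n\cdot p_i/\rho\}$. A boost along the $z$ axis removes $\rho$ from this sum and leaves the lightlike Wilson lines and the vacuum unchanged. The argument holds for hadrons of any mass.

Now change variable to $k=Q\rho\,\tau$ and define, at fixed $x$,

$$
s_{Q,R}(k)=\frac1{\sigma_0}\frac{d\sigma}{dx\,dQ^2\,dk},\qquad
\tilde s_{Q,R}(\nu)=\int_0^\infty dk\,e^{-\nu k}s_{Q,R}(k). \tag{3.2}
$$

The delta function in Eq. (3.1) sets $k=t_J/(Q\rho)+t_B\rho/Q+k_S$. With tildes denoting Laplace transforms,

$$
\tilde s_{Q,R}(\nu)=H(Q)\;\tilde J\Big(\frac{\nu}{Q\rho}\Big)\;\tilde B\Big(\frac{\nu\rho}{Q}\Big)\;\tilde S(\nu). \tag{3.3}
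$$

The product is independent of $\mu$, so we use one value of $\mu$ for all $Q$ and $R$. The jet factor then depends only on $QR$, the beam factor only on $Q/R$, and the soft factor on neither.

### 3.2 An Identity with No Non-perturbative Input

Take $\lambda>1$. Compare the pair of settings $(\lambda Q,R)$, $(Q/\lambda,R)$ with the pair $(Q,\lambda R)$, $(Q,R/\lambda)$. In each pair the product of scale and radius takes the two values $\lambda^{\pm1}QR$, and their quotient takes the two values $\lambda^{\pm1}Q/R$.

Multiplying Eq. (3.3) over either pair therefore gives the same jet, beam and soft factors. Only the hard functions differ, and they do not depend on $\nu$. Inverting the Laplace transform gives

$$
\boxed{\;s_{\lambda Q,R}*s_{Q/\lambda,R}=\mathcal C\;s_{Q,\lambda R}*s_{Q,R/\lambda},\qquad
\mathcal C=\frac{H(\lambda Q)\,H(Q/\lambda)}{H(Q)^2}\;} \tag{3.4}
$$

where $(f*g)(k)=\int_0^kdk'f(k')g(k-k')$.

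Both convolutions can be measured by drawing one event from each sample and adding the two values of $k$. Their ratio is independent of $k$, of $x$ and of the target, throughout the peak and the tail. Only events below the chosen $k$ enter, so the corrections are of order $k/Q$ up to logarithms.

To compute $\mathcal C$ we use the evolution equation [21]

$$
\frac{d\ln H}{d\ln\mu^2}=\Gamma\ln\frac{Q^2}{\mu^2}+\gamma^V,\qquad
\Gamma=\frac{\alpha_sC_F}{\pi}+\dots,\quad \gamma^V=-\frac{3\alpha_sC_F}{2\pi}+\dots \tag{3.5}
$$

Let $h=\ln H(Q,\mu=Q)$, a series in $\alpha_s(Q)$. Let $D$ denote the derivative of such a series with respect to the logarithm of its squared scale. Integrating Eq. (3.5) from $Q$ to $\mu$ and differentiating gives

$$
\frac{\partial\ln H}{\partial\ln Q^2}=\big[Dh-\gamma^V\big]_{Q}+\int_{Q^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\,\Gamma . \tag{3.6}
$$

One more derivative gives $\partial^2\ln H/\partial(\ln Q^2)^2=-\mathcal A(Q)$, where

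$$
\begin{aligned}
\mathcal A&=\Gamma+D\gamma^V-D^2h\\
&=\frac{\alpha_sC_F}{\pi}\Big\{1+\frac{\alpha_s}{4\pi}\Big[\Big(\frac{67}9-\frac{\pi^2}3\Big)C_A-\frac{10}9n_f+\frac32\beta_0\Big]+\dots\Big\}
\end{aligned} \tag{3.7}
$$

and $\beta_0=(11C_A-2n_f)/3$. With $L=\ln\lambda^2$,

$$
\ln\mathcal C=-\int_{-L}^{L}dL'\,(L-|L'|)\,\mathcal A\big(Qe^{L'/2}\big). \tag{3.8}
$$

The four-loop $\Gamma$ [22], together with the three-loop $\gamma^V$ and the two-loop $h$ [21], determines $\mathcal A$ through $\mathcal O(\alpha_s^4)$. The coupling is needed only between the scales $Q/\lambda$ and $\lambda Q$, and no logarithm of $\tau$ remains.

As $\lambda\to1$, Eq. (3.4) becomes a wave equation at fixed $\nu$ and $x$:

$$
\Big(\frac{\partial^2}{\partial(\ln R)^2}-\frac{\partial^2}{\partial(\ln Q)^2}\Big)\ln\tilde s_{Q,R}(\nu)=4\mathcal A(Q). \tag{3.9}
$$

### 3.3 Evolution at Fixed $Q/R$

If the jet function is computed perturbatively, two distributions suffice. Rescaling $Q$ and $R$ together leaves both $\tilde B$ and $\tilde S$ in Eq. (3.3) unchanged.

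The jet function depends on the scale $\mu_J^2=Q^2/\bar N$, where $\bar N=e^{\gamma_E}\nu Q/\rho$ is constant under this rescaling. It obeys [21]

$$
\frac{d\ln\tilde J}{d\ln\mu^2}=-\Gamma\ln\frac{\mu_J^2}{\mu^2}-\gamma^J,\qquad \gamma^J=-\frac{3\alpha_sC_F}{4\pi}+\dots
$$

Let $j=\ln\tilde J$ at $\mu=\mu_J$. We repeat the step that led to Eq. (3.6) and add the two results. The dependence on $\mu$ cancels, leaving

$$
\boxed{\;\ln\frac{\tilde s_{\lambda Q,\lambda R}(\nu)}{\tilde s_{Q,R}(\nu)}
=\int_{Q^2}^{\lambda^2Q^2}\frac{dQ'^2}{Q'^2}\,\mathcal K(\bar N,Q')\;} \tag{3.10}
$$

with

$$
\begin{aligned}
\mathcal K(\bar N,Q)&=-\int_{Q^2/\bar N}^{Q^2}\frac{d\mu^2}{\mu^2}\,\Gamma+\big[Dh-\gamma^V\big]_Q+\big[Dj+\gamma^J\big]_{\mu_J}\\
&=\frac{\alpha_sC_F}{2\pi}\Big(\frac32-2\ln\bar N\Big)+\dots
\end{aligned} \tag{3.11}
$$

The product $H\tilde J$ is also the coefficient function of $F_2$ at large Mellin moment [21]. Hence $\mathcal K$ is the threshold evolution kernel of inclusive DIS [18], although $x$ need not be close to one here.

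The lowest scale in Eq. (3.10) is $\mu_J\sim\sqrt{Qk}$, with $k\sim1/\nu$. Non-perturbative corrections to the jet function are of relative size $\Lambda_{\rm QCD}^2/\mu_J^2$ [23]. For $k\gtrsim\Lambda_{\rm QCD}$ they are no larger than the $\mathcal O(k/Q)$ terms already neglected. Equation (3.10) thus contains $\alpha_s$ as its only parameter, even in the peak. The adjustable radius is essential, because a ratio at fixed $R$ would retain the beam function and the PDFs.

Finally we restore the singlet terms. They replace $e_q$ by $e_q+r\sum_fe_f$, where $r=\mathcal O(\alpha_s^3(Q))$ is independent of $\mu$. This multiplies Eq. (3.3) by $1+2r\chi+\mathcal O(r^2)$. Here $\chi$ is a ratio of flavour sums of beam functions, and it depends on $Q$ and $R$ only through $Q/R$. Each logarithmic derivative of $r$ or $\chi$ costs a power of $\alpha_s$. Singlet terms therefore first affect Eq. (3.10) at $\mathcal O(\alpha_s^4)$ and Eq. (3.4) at $\mathcal O(\alpha_s^5)$.

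## 4 The Non-perturbative Shift in Multi-Jet Events

We now drop the condition $\tau\ll1$ and work to first order in $\Lambda_{\rm QCD}/Q$. Section 4.1 states the dipole formula. Section 4.2 evaluates it for any number of partons, and Sec. 4.3 specializes to two.

### 4.1 Calculation Setup

Let $\Sigma(\tau)$ be the cross section for the observable to exceed $\tau$. Suppose the observable responds additively and linearly to soft momenta. In the dipole approach [10, 11], the linear power correction is then

$$
\delta\Sigma(\tau)=\int d\sigma(\Phi)\,\delta\big(\tau(\Phi)-\tau\big)\,\Delta\tau(\Phi), \tag{4.1}
$$

$$
\Delta\tau(\Phi)=\Omega_1\sum_{a<b}c_{ab}\int d\eta\int_0^{2\pi}\frac{d\phi}{2\pi}\lim_{\ell_T\to0}\frac{\delta_{ab}\tau}{\ell_T},
\qquad c_{ab}=-\frac{\langle\mathbf T_a\cdot\mathbf T_b\rangle}{C_F}. \tag{4.2}
$$

The sum runs over pairs of hard partons in the configuration $\Phi$, including the incoming parton $B$. The quantity $\delta_{ab}\tau$ is the change caused by one massless emission $\ell$, with transverse momentum $\ell_T$, rapidity $\eta$ and azimuth $\phi$ in the frame of the dipole. The recoil must be collinear safe and linear in $\ell$.

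Reference [11] derives this form in the large-$n_f$ limit for final-state quark dipoles. It rests on the absence of linear terms in integrals that are inclusive over the emission, which Ref. [10] also establishes for initial-final dipoles. Applying it to dipoles that end on a gluon, with one common constant, is an assumption. It is the one made in Refs. [11, 12, 14], and we adopt it.

### 4.2 Closed Form for an Arbitrary Configuration

Consider a generic $\Phi$, with a unique minimizing axis and no parton on the jet boundary. Soft emissions move the axis by $\mathcal O(\ell)$. Since $\tau_{\rm I}$ is stationary there, this changes $\tau$ only at $\mathcal O(\ell^2)$. We may therefore hold $\xi$ fixed in Eq. (2.3), and the response is additive and linear, as required.

Choose lightlike vectors $n_a$ and $n_b$ along the two partons, with $n_a\cdot n_b=2$, and write

$$
\ell=\ell_T\hat\ell,\qquad \hat\ell=\tfrac12e^{\eta}n_a+\tfrac12e^{-\eta}n_b+e_\phi ,
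$$

where $e_\phi$ is a unit vector transverse to the dipole.

We let each parton supply the component of $\ell$ along its own direction. The transverse recoil changes $\tau$ by a term linear in $e_\phi$, which averages to zero. An incoming parton takes its share from the proton remnant. This does not change $\tau$, because $\xi\cdot\bar n<0$. Both kinds of dipole therefore give

$$
\frac{\delta_{ab}\tau}{\ell_T}\to-\frac1Q\Big[(\xi\cdot\hat\ell)_+-\tfrac12e^{\eta}(\xi\cdot n_a)_+-\tfrac12e^{-\eta}(\xi\cdot n_b)_+\Big]. \tag{4.3}
$$

The integral of Eq. (4.3) is homogeneous of degree one in $\xi$. It is also invariant under boosts along the dipole and rotations about it. It must equal $\sqrt{-\xi^2}/Q=4/(QR)$ times a function of the ratio $m_{ab}=\xi_T^2/(-\xi^2)$.

Using $\xi^2=(\xi\cdot n_a)(\xi\cdot n_b)-\xi_T^2$ and Eq. (2.2), and writing $r_a=|u_a-u_J|$, we find

$$
m_{ab}=1+\frac{(\rho^2-r_a^2)(\rho^2-r_b^2)}{\rho^2\,|u_a-u_b|^2},\qquad m_{Ba}=\frac{r_a^2}{\rho^2}. \tag{4.4}
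$$

The second expression is the limit $u_b\to\infty$ of the first. A dipole has $m_{ab}<1$ exactly when its ends lie on opposite sides of the jet boundary.

Appendix A evaluates the remaining function. The result is

$$
\boxed{\;\Delta\tau(\Phi)=\frac{4\Omega_1}{QR}\,\zeta(\Phi),\qquad \zeta(\Phi)=\sum_{a<b}c_{ab}\,W(m_{ab})\;} \tag{4.5}
$$

with

$$
W(m)=\begin{cases}\dfrac2\pi\big[2E(m)-K(m)\big], & m<1,\\[2ex]
\dfrac{2}{\pi\sqrt m}\big[2m\,E(1/m)-(2m-1)K(1/m)\big], & m>1.\end{cases} \tag{4.6}
$$

Here $K$ and $E$ are the complete elliptic integrals, with the parameter as argument. The function $W$ has an integrable logarithmic singularity at $m=1$, and its limits are

$$
W=1-\tfrac34m+\mathcal O(m^2)\quad(m\to0),\qquad
W=-\tfrac18m^{-3/2}+\mathcal O(m^{-5/2})\quad(m\to\infty). \tag{4.7}
$$

The Born configuration has a single dipole with $c=1$ and $m=0$. Equation (1.1) is this special case of Eq. (4.5), which identifies the constant in Eq. (4.2) with $\Omega_1$.

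### 4.3 Two Hard Partons

Set $\kappa=C_A/(2C_F)$. Colour conservation fixes the coefficients:

- For $\gamma^*q\to qg$, with the gluon as parton 2, $c_{B1}=1-\kappa$ and $c_{B2}=c_{12}=\kappa$.
- For $\gamma^*g\to q\bar q$, $c_{B1}=c_{B2}=\kappa$ and $c_{12}=1-\kappa$.

Insert Eq. (2.6) into Eq. (4.4), and let $m=d^2/\rho^2=w/[\rho^2v(1-v)]$. The three regions give

$$
\begin{aligned}
\zeta_{\rm I}&=c_{B1}+c_{B2}\,W(m)+c_{12}\,W(1/m),\\
\zeta_{\rm II}&=c_{B2}+c_{B1}\,W(m)+c_{12}\,W(1/m),\\
\zeta_{\rm III}&=c_{B1}W\Big(\frac{\tau v}{1-v}\Big)+c_{B2}W\Big(\frac{\tau(1-v)}{v}\Big)+c_{12}W\Big(\frac{v(1-v)(1+\tau)^2}{\tau}\Big).
\end{aligned} \tag{4.8}
$$

Three consequences follow.

First, $\zeta_{\rm III}$ does not contain $R$. When both partons are in the jet, the shift at fixed $\tau$ and $v$ still scales exactly as $1/R$.

Second, for a quark jet with a gluon outside it,

$$
\zeta_{\rm I}=1+\kappa V(m),\qquad V(m)\equiv W(m)+W(1/m)-1<0 . \tag{4.9}
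$$

The sign is established in Appendix A. Equation (1.1) overestimates the shift of every such event.

Third, for a fixed event in region I, the small-$R$ expansion is

$$
\zeta_{\rm I}=\frac{C_1}{C_F}-\frac{3c_{12}}{16}\frac{R^2}{d^2}-\frac{c_{B2}}{64}\frac{R^3}{d^3}+\mathcal O(R^4), \tag{4.10}
$$

where $C_1$ is the Casimir of the jet parton. Region II follows from $1\leftrightarrow2$. The first term agrees with the known colour dependence of $1/R$ hadronization corrections to jets [24].

## 5 Predictions for the Spectrum

We now average the shift over the $\mathcal O(\alpha_s)$ cross section. We then take the limits of small $\tau$ and small $R$, and discuss the range of validity.

### 5.1 The Shift as a Function of $\tau$

Define $f_q=\sum_je_j^2(f_j+f_{\bar j})$, $T_f=\tfrac12\sum_je_j^2$ and $\epsilon=2(1-y)/[1+(1-y)^2]$. Leaving $x$ and $Q^2$ implicit, the tree-level cross section is [25]

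$$
\frac{d\sigma}{dz\,dv}=\frac{\sigma_0\,\alpha_s}{2\pi z}\Big[C_FM_q\,f_q(x/z)+T_fM_g\,f_g(x/z)\Big], \tag{5.1}
$$

$$
\begin{aligned}
M_q&=\frac{1+z^2(1-v)^2}{(1-z)v}+(1-z)v+4\epsilon z(1-v),\\
M_g&=\big[z^2+(1-z)^2\big]\frac{v^2+(1-v)^2}{v(1-v)}+8\epsilon z(1-z).
\end{aligned} \tag{5.2}
$$

Take $0<\tau<1/2$ with $z_\tau\equiv1/(1+\rho^2\tau)>x$. By Eq. (2.7), a line of constant $\tau$ consists of three segments. For any weight $g$, its integral along this line is

$$
\begin{aligned}
\mathcal I[g]={}&\int_x^{z_\tau}dz\,\Big[\Big(g\frac{d\sigma}{dz\,dv}\Big)_{v=\tau}+\Big(g\frac{d\sigma}{dz\,dv}\Big)_{v=1-\tau}\Big]\\
&+\rho^2z_\tau^2\int_\tau^{1-\tau}dv\,\Big(g\frac{d\sigma}{dz\,dv}\Big)_{z=z_\tau}.
\end{aligned} \tag{5.3}
$$

The three terms lie in regions I, II and III, and $g$ is evaluated separately in each partonic channel. In particular, $\mathcal I[1]=d\sigma/d\tau$. To first order in $\Omega_1$, Eq. (4.1) becomes

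$$
\boxed{\;\Sigma_{\rm had}(\tau)=\Sigma_{\rm PT}\Big(\tau-\frac{4\Omega_1}{QR}\,\bar\zeta(\tau)\Big),\qquad
\bar\zeta=\frac{\mathcal I[\zeta]}{\mathcal I[1]}\;} \tag{5.4}
$$

This replaces Eq. (1.1) across the 2+1-jet region. It requires only one-dimensional integrals of Eq. (4.8).

### 5.2 Small $\tau$

As $\tau\to0$, the $z$ integrals in Eq. (5.3) produce the DGLAP convolution and the term $2\ln[1/(\rho^2\tau)]-3/2$. The $v$ integral produces $2\ln(1/\tau)-3/2$. Together they give

$$
\mathcal I[1]=\sigma_0f_q\frac{\alpha_sC_F}{2\pi\tau}\big[\mathcal L+\mathcal O(\tau\ln\tau)\big],\qquad
\mathcal L=4\ln\frac{2}{R\tau}-3+\frac{2\pi}{\alpha_sC_F}\frac{d\ln f_q}{d\ln\mu^2}. \tag{5.5}
$$

In $\mathcal I[\zeta-1]$, only soft wide-angle gluons contribute at order $1/\tau$. Appendix B shows that regions I and III each give $2\kappa\int_1^\infty V(m)\,dm/m$, in the normalization of $\mathcal L$. By Eq. (A.4), this integral equals $-4(1-\ln2)$. Hence

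$$
\bar\zeta=1-\frac{C_A}{C_F}\,\frac{8(1-\ln2)}{\mathcal L}+\mathcal O(\tau). \tag{5.6}
$$

At this order the rigid shift is approached only logarithmically. The extra term in $\delta\Sigma$ is

$$
-\sigma_0f_q\,\frac{2\Omega_1\gamma_\Omega}{k},\qquad \gamma_\Omega=\frac{\alpha_sC_A}{2\pi}\,8(1-\ln2). \tag{5.7}
$$

This term provides two checks.

- It depends on $\tau$ and $R$ only through $k$, as a contribution to the soft function must. It therefore cancels in the identities of Sec. 3.
- Its coefficient is the known anomalous dimension. If $d\ln\Omega_1/d\ln\mu=-\gamma_\Omega$, the term $-2\nu\,\Omega_1(\mu\sim1/\nu)$ in $\tilde S$ contains $-2\nu\,\Omega_1\gamma_\Omega\ln\nu$. Inverting the Laplace transform gives Eq. (5.7), and our $\gamma_\Omega$ agrees with Refs. [13–15].

Subtracting the leading-power terms isolates the linear correction that Eq. (3.1) misses:

$$
\delta\Sigma^{\rm ns}=\frac{4\Omega_1}{QR}\Big\{\mathcal I[\zeta]-\sigma_0f_q\frac{\alpha_s}{2\pi\tau}\big[C_F\mathcal L-8(1-\ln2)C_A\big]\Big\}. \tag{5.8}
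$$

It grows only as $\ln\tau$, so it is smaller than the shift correction by a power of $\tau$. At this order it is the linear hadronization effect that survives in Eqs. (3.4) and (3.10). It also replaces the prescription of Ref. [1], in which the non-singular cross section is convolved with the dijet shape function.

### 5.3 Small $R$

Now let $R\to0$ at fixed $\tau$. The pole of $M_q$ at $z=1$ gives a factor $\ln(1/R^2)$ in regions I and II, with weights $[1+(1-\tau)^2]/\tau$ and $(1+\tau^2)/(1-\tau)$. Over the logarithmic range $m\gg1$, so $\zeta_{\rm I}\to1$ and $\zeta_{\rm II}\to C_A/C_F$. All other contributions stay bounded. Therefore

$$
\bar\zeta=1+\Big(\frac{C_A}{C_F}-1\Big)\frac{\tau(1+\tau^2)}{2-3\tau+3\tau^2}+\mathcal O\Big(\frac1{\ln R}\Big). \tag{5.9}
$$

The limiting value rises from $1$ at small $\tau$ to $13/8$ as $\tau\to1/2$, because the leading jet is more and more often a gluon. Even the coefficient of $1/R$ thus differs from Eq. (1.1) at finite $\tau$.

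### 5.4 Scope and Limitations

The identities of Sec. 3 hold at leading power in $\tau$, for photon exchange and massless quarks. An analysis of data must correct for non-singular terms, $Z$ exchange and quark masses, and PDFs re-enter through these corrections.

For $\lambda=2$, Eq. (3.8) gives $\ln\mathcal C\simeq-0.82\,\alpha_s$ at lowest order. A percent-level coupling from Eq. (3.4) would thus need per-mille control of relative normalizations. Its most immediate use is as a parameter-free test of factorization in the peak. The sensitivity of Eq. (3.10) to $\alpha_s$ is enhanced by $\ln\bar N$.

The results of Secs. 4 and 5 follow from Eq. (4.2), which has not been proved in full QCD. That formula omits hadron masses and uses the same $\Omega_1$ for incoming and outgoing dipoles. Equation (5.4) is a fixed-order result. It does not resum logarithms of $\tau$ or $R$, and it does not apply within $\mathcal O(\Lambda_{\rm QCD}/Q)$ of the endpoints. We have not compared any of these results with simulations or data.

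## 6 Conclusions

We have extended the $1/R$ law for Centauric 1-jettiness beyond the tail region in both directions.

At small $\tau$, the jet function depends on $QR$, the beam function on $Q/R$, and the soft function on neither. Varying $Q$ and $R$ together therefore removes the whole soft function and the PDFs. The resulting relations hold in the peak and contain no parameter other than $\alpha_s$, so the degeneracy with $\Omega_1$ is absent at leading power.

At finite $\tau$, each colour dipole contributes $4\Omega_1/(QR)$ times one function of its position relative to the jet boundary. The factor $4/R$ is the invariant length of the vector that defines that boundary. Within the dipole approach, this determines the shift over the whole 2+1-jet spectrum, including the leading linear correction to the two identities.

## A The Dipole Integral

We integrate the bracket in Eq. (4.3) with $\xi^2=-1$. Define $X=\sqrt m\cos\phi$ and $Y=\sqrt{|1-m|}$, and note that $(\xi\cdot n_a)(\xi\cdot n_b)=m-1$.

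**Case $m<1$.** After a shift of $\eta$, and a reflection if needed, $\xi\cdot\hat\ell=Y\sinh\eta+X$. For large $\eta_0$,

$$
\int_{-\eta_0}^{\eta_0}d\eta\,\Big[(Y\sinh\eta+X)_+-\tfrac12Ye^\eta\Big]\to X\eta_0+X\,{\rm arsinh}\frac XY-\sqrt{X^2+Y^2}.
$$

The first term vanishes on averaging over $\phi$.

**Case $m>1$.** Replacing $\xi$ by $-\xi$ changes the bracket by $-\xi\cdot e_\phi$, which averages to zero. We may therefore take both $\xi\cdot n_a$ and $\xi\cdot n_b$ negative, and the recoil terms vanish. Then

$$
\int d\eta\,(X-Y\cosh\eta)_+=2\Big[X\,{\rm arcosh}\frac XY-\sqrt{X^2-Y^2}\Big]\theta(X-Y).
$$

In both cases the square root equals $\sqrt{1-m\sin^2\phi}$. In both, the $\phi$ derivative of the inverse hyperbolic function is $-\sqrt m\sin\phi/\sqrt{1-m\sin^2\phi}$. We integrate that term by parts, and the boundary terms vanish. The averaged bracket is $-W(m)$, where

$$
W(m)=\frac2\pi\int_0^{\pi/2}d\phi\;\frac{1-2m\sin^2\phi}{\sqrt{1-m\sin^2\phi}}\;\theta(1-m\sin^2\phi). \tag{A.1}
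$$

For $m<1$ this is the first line of Eq. (4.6). For $m>1$, the substitution $\sin\vartheta=\sqrt m\sin\phi$ gives

$$
W(m)=\frac2{\pi\sqrt m}\int_0^{\pi/2}\frac{\cos2\vartheta\,d\vartheta}{\sqrt{1-\sin^2\vartheta/m}}, \tag{A.2}
$$

which is the second line. Expanding the integrands gives Eq. (4.7).

For $0<m<1$ the integrand of Eq. (A.1) is below one, so $W<1$. For $m>1$, $-W$ was obtained as the integral of a non-negative function, so $W<0$. These two facts give the sign in Eq. (4.9).

For the Mellin transform, take $0<s<1/2$ and substitute $t=m\sin^2\phi$ in Eq. (A.1). The double integral factorizes:

$$
\begin{aligned}
\int_0^\infty dm\,m^{s-1}W(m)&=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{\sin^{2s}\phi}\int_0^1dt\,t^{s-1}\frac{1-2t}{\sqrt{1-t}}\\
&=\frac{\Gamma(s)\,\Gamma(\frac32-s)}{\Gamma(1-s)\,\Gamma(\frac32+s)},
\end{aligned} \tag{A.3}
$$

where $\Gamma$ is now Euler's function. Subtracting $1/s$ and letting $s\to0$ gives

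$$
\begin{aligned}
\int_1^\infty\frac{dm}mV(m)&=\int_0^1\frac{dm}m\,[W(m)-1]+\int_1^\infty\frac{dm}m\,W(m)\\
&=2\psi(1)-2\psi(\tfrac32)=-4(1-\ln2).
\end{aligned} \tag{A.4}
$$

## B The Small-$\tau$ Limit

We evaluate $\mathcal I[\zeta-1]$ at fixed $x$ and $R$, for smooth PDFs, in units of $\sigma_0f_q\alpha_sC_F/(2\pi\tau)$. The estimates use Eq. (4.7). They also use the fact that an interval of length $\mathcal O(\tau)$ next to the singular point $m=1$ contributes $\mathcal O(\tau\ln\tau)$.

**Quark channel, region I.** Here $\zeta-1=\kappa V(m)$ and $|dz|/[z(1-z)]=dm/m$. The range is $1/(1-\tau)<m<\mathcal O(1/\tau)$, and the weight is $[2+\mathcal O(\tau m)]\,dm/m$. Since $V=\mathcal O(1/m)$ at large $m$, the contribution is

$$
2\kappa\int_1^\infty\frac{dm}{m}V(m)+\mathcal O(\tau\ln\tau). \tag{B.1}
$$

**Quark channel, region III.** The weight is $[2+\mathcal O(v)]\,dv/v$, and

$$
\zeta-1=(1-\kappa)\,[W(m_{B1})-1]+\kappa\,[W(m_{B2})-1]+\kappa\,W(m_{12}).
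$$

For $v>1/2$, each term is $\mathcal O(\tau/(1-v))$ apart from integrable endpoint logarithms. This part contributes $\mathcal O(\tau\ln\tau)$.

For $v<1/2$, the first term is $\mathcal O(\tau v)$. The other two are $\mathcal O(\tau/v)$, again apart from endpoint logarithms. In these two we use $m_{B2}$ and $m_{12}$ as integration variables. Each satisfies $|d\ln m|=[1+\mathcal O(v)]\,dv/v$, and the $\mathcal O(v)$ terms contribute $\mathcal O(\tau\ln\tau)$. The two ranges extend to $(0,1)$ and $(1,\infty)$ with an error of the same order. The result is again Eq. (B.1).

**Gluon channel, regions I and II.** Here $\zeta-1=\kappa W(m)+(1-\kappa)[W(1/m)-1]$, which is $\mathcal O(\tau/w)$ at large $m$. Since $M_g$ has no pole at $z=1$, the contribution is $\mathcal O(\tau\ln\tau)$.

**Remaining terms.** The quark channel in region II and the gluon channel in region III have no overall factor $1/\tau$, and their integrals grow only logarithmically. They also contribute $\mathcal O(\tau\ln\tau)$.

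The total is $-16\kappa(1-\ln2)+\mathcal O(\tau\ln\tau)$, which gives Eq. (5.6).

## C The Clustering-Based Axis

We apply the dipole approach to $\tau_1^C$ for two hard partons and $R<4$. We use the anti-$k_T$ form of the Centauro algorithm, with four-momentum recombination. Take $v<1/2$; the other half of phase space follows from $1\leftrightarrow2$.

The partons merge if $d<\rho$, giving $u_J=0$. Otherwise $u_J=u_1$. A jet formed by the soft emission alone is never selected. In both cases $\tau_{\rm I}$ is stationary at the axis, so Eq. (4.8) still gives its shift. Two effects are new: the factor $1/(1+u_J^2)$ responds to the motion of the axis, and the observable jumps at $d=\rho$.

Equation (2.2) implies $\ell_T=\bar n\cdot\ell\,|u-u_a||u-u_b|/|u_a-u_b|$ for an emission at position $u$. In complex notation, $\eta+i\phi=\ln[(u-u_b)/(u-u_a)]$ up to a constant. The soft average of $\bar n\cdot\ell\,g(u)/Q$ is therefore

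$$
\langle g\rangle=\frac{\Omega_1}{2\pi Q}\sum_{a<b}c_{ab}\;{\rm PV}\!\int d^2u\,\frac{|u_a-u_b|^3}{|u-u_a|^3\,|u-u_b|^3}\,g(u). \tag{C.1}
$$

For a beam dipole the kernel is $|u-u_a|^{-3}$. The principal value implements the azimuthal average around each parton. Longitudinal recoil does not move the $u_i$, and transverse recoil averages to zero.

Before the algorithm decides whether to merge the hard partons, it attaches to them the soft radiation in the regions

$$
\begin{aligned}
A_1&=\Big\{|u-u_1|<\min\Big(\rho,\ \tfrac{v_1}{v_2}|u-u_2|\Big)\Big\},\\
A_2&=\Big\{\tfrac{v_1}{v_2}|u-u_2|<\min\big(\rho,\ |u-u_1|\big)\Big\}.
\end{aligned}
$$

The two centroids move by $\delta u_i=\langle(u-u_i)\mathbf 1_{A_i}\rangle/v_i$. Their separation changes by $\delta d=(u_2-u_1)\cdot(\delta u_2-\delta u_1)/d$.

The jet axis follows the three-momentum, $u_J=p_\perp/(|\mathbf p|+p_z)$. Expanding to first order in the squared jet mass gives

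$$
\delta u_J=\delta u_1+\frac{u_1}{v_1(1+u_1^2)}\,\big\langle|u-u_1|^2\,\mathbf 1_{A_1}\big\rangle . \tag{C.2}
$$

The shift of an event is then

$$
\Delta\tau_1^C=\begin{cases}\dfrac{4\Omega_1}{QR}\,\zeta_{\rm III}, & d<\rho,\\[2ex]
\dfrac{4\Omega_1}{QR}\,\dfrac{\zeta_{\rm I}}{1+u_1^2}-\dfrac{2v\,u_1\cdot\delta u_J}{(1+u_1^2)^2}, & d>\rho.\end{cases} \tag{C.3}
$$

The observable is continuous at $v=1/2$. At $d=\rho$ it jumps from $v(1-v)$ to $v/(1+\rho^2v^2)$. Events that cross this boundary add to Eq. (4.1) the term

$$
\int d\sigma\;\delta(d-\rho)\;\delta d\;\Big[\theta\Big(\frac{v}{1+\rho^2v^2}-\tau\Big)-\theta\big(v(1-v)-\tau\big)\Big]. \tag{C.4}
$$

Equations (C.3) and (C.4) determine the linear correction to $\tau_1^C$ in terms of $\Omega_1$.

With Cambridge–Aachen clustering, the terms containing $\zeta$ are unchanged. However, $\delta u_J$ and $\delta d$ are then not additive in the soft momenta, and this method does not determine them.
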